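\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof that the graph distance in supercritical percolation\\ has sublinear variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dembin \cite{Dem} proved that, in supercritical bond percolation on $\Z^d$, the graph distance in the infinite cluster has variance $O(n/\log n)$ at scale $n$. We give a short proof of this theorem. The idea is to let the endpoints of the path move at a linear price. This changes the distance by $O(1)$ in $L^2$, and it makes the cost of closing an edge a local matter. A counting argument and Talagrand's inequality then give the result. The shells of Cerf and Dembin \cite{CD} and the effective radii of Can and Nguyen \cite{CN} are not needed.
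\end{abstract}

\section{Introduction}

\textbf{Percolation.}
Fix $d\ge2$ and let $\E^d$ be the set of nearest-neighbour edges of $\Z^d$. Each edge $e$ is open ($\omega_e=1$) with probability $p$ and closed ($\omega_e=0$) otherwise, independently of the others. Above the critical parameter $p_c$, almost surely exactly one open cluster is infinite \cite{Gri}; we call it $\cC_p$. Let $\cD(u,v)$ be the number of edges of a shortest open path from $u$ to $v$. It is finite when $u$ and $v$ lie in the same cluster, whether or not that cluster is $\cC_p$, and it is infinite otherwise.

We write $|\cdot|$ for the $\ell^1$ norm. For $a\in\Z^d$, the regularized point $\widetilde a$ is a point of $\cC_p$ nearest to $a$, with ties broken by any deterministic rule. (Defining ``nearest'' with another norm would only change the constants in the proof of Lemma \ref{lem:W}.)

\medskip\noindent\textbf{First passage percolation.}
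In first passage percolation, the edges carry i.i.d.\ weights and one minimizes the total weight of a path between two points. The distance $\cD$ corresponds to the weight distribution $p\delta_1+(1-p)\delta_\infty$. Despite the infinite weights, $\cD(\widetilde0,\widetilde{nx})/n$ converges to a deterministic time constant, see \cite{CT}.

\medskip\noindent\textbf{Fluctuations of the distance.}
Under moment assumptions, Kesten \cite{Kes} showed that the variance of the passage time grows at most linearly. Benjamini, Kalai and Schramm \cite{BKS} gained a logarithmic factor for weights with two finite values. Their bound was extended by Bena\"im and Rossignol \cite{BR} and by Damron, Hanson and Sosoe \cite{DHS}, but these works do not allow infinite weights. For the graph distance, Garet and Marchand \cite{GM} obtained a bound of order $n\log n$, and Dembin \cite{Dem} reached $n/\log n$. We give a new proof of her theorem.

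\begin{thm}\label{thm:main}
Let $p>p_c$. There is a constant $C_0=C_0(p,d)$ such that, for all $y\in\Z^d$ with $|y|\ge2$,
\[
\Var\big(\cD(\widetilde0,\widetilde y)\big)\le C_0\frac{|y|}{\log|y|}\,.
\]
\end{thm}

For $y=nx$ and $n\ge2$, this gives the bound $C_0|x|\,n/\log n$, which is \cite[Theorem 1.1]{Dem}. The dependence on $x$ is not displayed there, but $x$ is treated as fixed in the proof, and the constant must be read as depending on it. Otherwise the case $n=2$ would assert that the variance is bounded on all of $2\Z^d$.

The method of \cite{BKS} requires a linear bound on the sum over the edges of the squared cost of closing an edge. For the graph distance this cost is unbounded, and we know of two ways around the problem. Dembin uses the multiscale construction of \cite{CD}, which surrounds the edges of a geodesic by shells of good boxes. She then treats separately the edges whose closure moves a regularized point. Can and Nguyen \cite{CN}, who prove a stronger concentration inequality, give the closed edges the weight $\log^2n$. They attach to each edge an \emph{effective radius}, a scale at which any two geodesics crossing an annulus around the edge are joined by a short open path, and they sum these radii with a lattice animal bound. Variants appear in \cite{CNN,Ngu}. This route needs a renormalization argument for the tail of the radius, and a procedure that removes closed edges from geodesics in order to return to $\cD$.

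We keep all paths open and free their endpoints instead. For a constant $K$, fixed in Section \ref{sec:background}, set
\begin{equation}\label{eq:T}
T(a,b):=\min_{u,v\in\Z^d}\Big\{K|a-u|+\cD(u,v)+K|v-b|\Big\}\,.
\end{equation}
Suppose that we close an edge of an optimal path. If its endpoints are still connected, we take the shortest detour between them. If not, one of the two halves of the path lies in a finite cluster; we discard that half and pay to move the endpoint of the path. Either repair can be found by looking near the edge, and classical estimates show that its cost has an exponential tail. This leads to our key estimate. Here $\Delta_eg$ denotes the value of a function $g$ when $e$ is closed minus its value when $e$ is open, the other edges being unchanged.

\begin{thm}\label{thm:key}
Let $p_c<p<1$. There is a constant $C_1=C_1(p,d)$ such that, for all $y\in\Z^d$,
\[
\sum_{e\in\E^d}\E\big[(\Delta_eT(0,y))^2\big]\le C_1|y|\,.
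\]
\end{thm}

Since $T$ is Lipschitz in its endpoints and within $O(1)$ of the regularized distance in $L^2$, the argument of \cite{BKS} then applies with little change.

\begin{rk}
Several ingredients are borrowed. Combining Talagrand's inequality with an average over translations is due to \cite{BKS}, and we use the average of \cite{DHS,Dem}. Theorem \ref{thm:key} plays the role of \cite[Theorem 1.2]{Dem}, and the shortest detour is used for a single edge in \cite[Lemma 3.2]{Dem}. Summing a local radius along a geodesic, one value at a time, by a lattice animal bound is the scheme of \cite{CN,CNN}. A different finite substitute for $\cD$, with long edges added everywhere, appears in \cite{GM}. What we add is the functional \eqref{eq:T} and the elementary radius of Section \ref{sec:cost}.
\end{rk}

Section \ref{sec:background} states the results we quote, namely three classical percolation estimates (also used in \cite{Dem}) and Talagrand's inequality, and proves two short lemmas. Section \ref{sec:proofs} contains the proofs of both theorems.

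\section{Background}\label{sec:background}

The distance is deterministic when $p=1$, so we assume $p_c<p<1$. The letters $C$ and $c$ denote positive constants that depend only on $p$ and $d$ and may change from line to line. We set $\Lambda(a,r):=\{z\in\Z^d:|z-a|\le r\}$, and we write $\|\cdot\|_q$ for the norm of $L^q(\Prb)$.

\subsection{Background on percolation}

Let $\cC(u)$ be the open cluster of $u$. The next three estimates are collected in \cite[Sections 2.1 and 2.2]{GM}.

\begin{thm}[Finite clusters \cite{CCGKS}]\label{thm:finite}
For all $u\in\Z^d$ and $t\ge0$,
\[\Prb\big(t<\diam\cC(u)<\infty\big)\le C\exp(-ct)\,.\]
\end{thm}

\begin{thm}[Holes \cite{DS,GrM}]\label{thm:hole}
For all $a\in\Z^d$ and $t\ge0$,
\[\Prb\big(\cC_p\cap\Lambda(a,t)=\emptyset\big)\le C\exp(-ct)\,.\]
\end{thm}

\begin{thm}[Antal and Pisztora \cite{AP}, in the form of {\cite[Corollary 2.2]{GM}}]\label{thm:AP}
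There is an integer $\rho=\rho(p,d)\ge1$ such that, for all $u,v\in\Z^d$ and $t\ge\rho|u-v|$,
\[\Prb\big(t<\cD(u,v)<\infty\big)\le C\exp(-ct)\,.\]
\end{thm}

From now on, the constant in \eqref{eq:T} is $K:=2\rho$. Our first lemma gathers the three estimates into one random variable.

\begin{lem}\label{lem:W}
For each $a\in\Z^d$ there is a random variable $W_a\ge0$ with $\|W_a\|_2\le C$ such that, almost surely,
\begin{enumerate}[(i)]
\item $|\widetilde a-a|\le W_a$;
\item $\cD(u,v)\le W_a+\rho|u-a|+\rho|v-a|$ for all $u,v$ in the same cluster;
\item $|u-v|\le W_a+|u-a|$ for all $u,v$ in the same finite cluster.
\end{enumerate}
\end{lem}

The second lemma is a standard bound from the theory of greedy lattice animals \cite{CGGK}, see \cite[Lemma 6.8]{DHS}. We include a direct proof.

\begin{lem}\label{lem:animal}
Mark the sites of $\Z^d$ independently, each with probability at most $q$. For an integer $L\ge1$, let $N$ be the largest number of distinct marked sites on a lattice path of length at most $L$ starting from $0$. Then $\E[N]\le36Lq^{1/d}$.
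\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $W_a\in[0,\infty]$ be the smallest value for which (i)--(iii) hold. Since $|u-a|+|v-a|\ge|u-v|$, a union bound and Theorems \ref{thm:hole}, \ref{thm:AP} and \ref{thm:finite} give, for $t\ge0$,
\[
\Prb(W_a>t)\le C\exp(-ct)\Big(1+\sum_{u,v}\exp\big(-c|u-a|-c|v-a|\big)+\sum_u\exp\big(-c|u-a|\big)\Big)\le C\exp(-ct)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:animal}]
We have $N\le L+1\le2L$, so let $1\le j\le2L$. If $N\ge j$, there are distinct marked sites $a_1,\dots,a_j$ with $\sum_{i=1}^j|a_i-a_{i-1}|\le L$, where $a_0=0$. The increments of such a sequence form a vector of $\Z^{dj}$ with $\ell^1$ norm at most $L$. The number of these vectors is at most
\[
2^{dj}\binom{L+dj}{dj}\le\Big(\frac{6(L+dj)}{dj}\Big)^{dj}\le\Big(\frac{18L}{j}\Big)^{dj}.
\]
Any $j$ distinct sites are all marked with probability at most $q^j$. Hence $\Prb(N\ge j)\le(\lambda/j)^{dj}$ with $\lambda:=18Lq^{1/d}$. As $dj\ge2$, it follows that
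\[
\E[N]\le\sum_{j\ge1}\min\big(1,\lambda^2/j^2\big)\le\int_0^\infty\min\big(1,\lambda^2/s^2\big)\,ds=2\lambda\,.\qedhere
\]
\end{proof}

\subsection{Concentration inequalities}

\begin{thm}[Talagrand {\cite[Theorem 1.5]{Tal}}]\label{thm:tal}
If $g$ is a real function of finitely many edges, then
\[
\Var(g)\le C\sum_{e:\,\Delta_eg\not\equiv0}\frac{\|\Delta_eg\|_2^2}{1+\log\big(\|\Delta_eg\|_2/\|\Delta_eg\|_1\big)}\,.
\]
\end{thm}

The discrete derivatives of \cite{Tal} are normalized differently, which only affects the dependence of $C$ on $p$. Let $s>1$. Separating the edges with $\|\Delta_eg\|_2\ge s\|\Delta_eg\|_1$ from the others, we obtain
\begin{equation}\label{eq:tal}
\Var(g)\le\frac{C}{\log s}\sum_e\|\Delta_eg\|_2^2+Cs^2\sum_e\|\Delta_eg\|_1^2\,.
\end{equation}

\section{Proofs}\label{sec:proofs}

Taking $u=v=a$ in \eqref{eq:T} and using the triangle inequality, we see that in every configuration
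\begin{equation}\label{eq:lip}
T(a,b)\le K|a-b|\qquad\text{and}\qquad|T(a,b)-T(a',b')|\le K|a-a'|+K|b-b'|\,.
\end{equation}
By the first bound, only open paths inside $\Lambda(a,K|a-b|)$ matter, so $T(a,b)$ depends on finitely many edges. It takes integer values and cannot decrease when an edge is closed. Thus $\Delta_eT(a,b)$ is a non-negative integer.

Fix $y\ne0$ and write $n:=|y|$ and $\tau:=T(0,y)$. By a deterministic rule, choose a pair $(u,v)$ attaining the minimum that defines $\tau$, and a shortest open path $\gamma$ from $u$ to $v$.

\subsection{Proof of Theorem \ref{thm:main}}

Let $m:=\lceil n^{1/4}\rceil$ and $\Lambda:=\Lambda(0,m)$. We will apply \eqref{eq:tal} to the average
\[
f:=\frac1{\#\Lambda}\sum_{z\in\Lambda}T(z,z+y)\,.
\]
We need three lemmas. The first shows that freeing the endpoints has little effect on the distance.

\begin{lem}\label{lem:compare}
Almost surely, $|\cD(\widetilde0,\widetilde y)-\tau|\le2K(W_0+W_y)$.
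\end{lem}

The second bounds the cost of closing an edge. It is proved in Section \ref{sec:cost}.

\begin{lem}\label{lem:cost}
There are random variables $(R_e)_{e\in\E^d}$ with values in the positive integers such that, for every edge $e$ and every integer $r\ge1$,
\begin{enumerate}[(i)]
\item if $e$ is open, then $\Delta_e\tau\le KR_e\ind_{e\in\gamma}$;
\item $\Prb(R_e\ge r)\le C\exp(-cr)$;
\item if $a$ is an endpoint of $e$, the event $\{R_e=r\}$ depends only on the edges inside $\Lambda(a,r+2)$.
\end{enumerate}
\end{lem}

Since $\Delta_e\tau$ does not depend on $\omega_e$, part (i) gives, for $k=1,2$,
\begin{equation}\label{eq:cost}
\E\big[(\Delta_e\tau)^k\big]=\frac1p\,\E\big[(\Delta_e\tau)^k\ind_{\omega_e=1}\big]\le C\,\E\big[R_e^k\ind_{e\in\gamma}\big]\,.
\end{equation}
The third lemma says that no single edge has much influence on $f$.

\begin{lem}\label{lem:small}
For every edge $e$, we have $\|\Delta_ef\|_1\le Cm^{-1/2}$.
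\end{lem}

We first deduce the main theorem from these lemmas and Theorem \ref{thm:key}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge2$. The variable $\Delta_eT(z,z+y)$ has the same law as $\Delta_{e-z}\tau$. By convexity and Theorem \ref{thm:key},
\[
\sum_e\|\Delta_ef\|_2^2\le\sum_e\E\big[(\Delta_e\tau)^2\big]\le Cn\,.
\]
Since $\Delta_e\tau$ is a non-negative integer, we also have $\sum_e\|\Delta_ef\|_1=\sum_e\E[\Delta_e\tau]\le Cn$. Lemma \ref{lem:small} therefore yields $\sum_e\|\Delta_ef\|_1^2\le Cn^{7/8}$. Inequality \eqref{eq:tal} with $s=n^{1/32}$ gives
\[
\Var(f)\le C\frac n{\log n}+Cn^{15/16}\,.
\]
Finally, $|f-\tau|\le2Km$ by \eqref{eq:lip}, so $\|\cD(\widetilde0,\widetilde y)-f\|_2\le Cm$ by Lemmas \ref{lem:compare} and \ref{lem:W}. Hence
\[
\Var\big(\cD(\widetilde0,\widetilde y)\big)\le2\Var(f)+Cm^2\le C\frac n{\log n}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
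The references (i)--(iii) are to Lemma \ref{lem:W}. Using the pair $(\widetilde0,\widetilde y)$ in \eqref{eq:T}, we get from (i) that $\tau\le\cD(\widetilde0,\widetilde y)+K(W_0+W_y)$. For the other direction there are two cases.

Suppose that $u,v\in\cC_p$. By (i) and (ii),
\[
\cD(\widetilde0,u)\le KW_0+K|u|\qquad\text{and}\qquad\cD(v,\widetilde y)\le KW_y+K|v-y|\,.
\]
Adding $\cD(u,v)$ to these two bounds gives $\cD(\widetilde0,\widetilde y)\le\tau+K(W_0+W_y)$.

Suppose now that $u$ and $v$ lie in a finite cluster. By (iii),
\[
|y|\le|u|+|u-v|+|v-y|\le W_0+2|u|+|v-y|\,,
\]
so $\rho|y|\le\rho W_0+\tau$, because $K=2\rho$. Then (ii) with $a=0$, together with (i), gives
\[
\cD(\widetilde0,\widetilde y)\le W_0+\rho|\widetilde0|+\rho|\widetilde y|\le W_0+\rho W_0+\rho W_y+\rho|y|\le\tau+2K(W_0+W_y)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $M$ be the number of $z\in\Lambda$ such that $e-z\in\gamma$. By \eqref{eq:cost}, the Cauchy--Schwarz inequality, Lemma \ref{lem:cost}(ii) and the concavity of the square root,
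\[
\|\Delta_ef\|_1=\frac1{\#\Lambda}\sum_{z\in\Lambda}\E[\Delta_{e-z}\tau]\le\frac C{\#\Lambda}\sum_{z\in\Lambda}\Prb(e-z\in\gamma)^{1/2}\le C\Big(\frac{\E[M]}{\#\Lambda}\Big)^{1/2}.
\]
Let $a$ be an endpoint of $e$. The edges counted by $M$ lie inside $\Lambda(a,m+1)$. If $M\ge1$, let $u'$ and $v'$ be the first and last vertices of $\gamma$ in this ball. Since $\gamma$ is a shortest open path, Lemma \ref{lem:W}(ii) gives
\[
M\le\cD(u',v')\le W_a+2\rho(m+1)\,.
\]
Thus $\E[M]\le Cm$, while $\#\Lambda\ge m^2$ because $d\ge2$.
\end{proof}

\subsection{Bounding the cost of closing an edge}\label{sec:cost}

Let $e=\{a,b\}$, and let $\cC^e(a)$ and $\cC^e(b)$ be the open clusters of $a$ and $b$ once $e$ is removed. Define $R_e$ as the smallest integer $r\ge1$ for which at least one of the following holds:
\begin{enumerate}[(A)]
\item an open path of length at most $r$ joins $a$ to $b$ without using $e$;
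\item $\cC^e(a)\subset\Lambda(b,r)$;
\item $\cC^e(b)\subset\Lambda(a,r)$.
\end{enumerate}
This definition is symmetric in $a$ and $b$ and does not involve $\omega_e$. The proof of (ii) below shows that $R_e$ is almost surely finite.

\begin{proof}[Proof of Lemma \ref{lem:cost}]
(i) Let $e$ be open, so that $\Delta_e\tau$ is the increase of $\tau$ when $e$ is closed. If $e\notin\gamma$, the path $\gamma$ remains open and $\Delta_e\tau=0$. Otherwise, name the endpoints so that $\gamma$ crosses $e$ from $a$ to $b$. Since $\gamma$ is self-avoiding, its parts from $u$ to $a$ and from $b$ to $v$ avoid $e$. One of (A), (B), (C) holds with $r=R_e$.
\begin{itemize}
\item In case (A), replace $e$ by the detour. The length of the path increases by at most $R_e$.
\item In case (B), we have $u\in\cC^e(a)$, so $|u-b|\le R_e$. Keep only the part of $\gamma$ from $b$ to $v$, and use the pair $(b,v)$ in \eqref{eq:T}. The path gets shorter, and the penalty increases by at most $K|u-b|\le KR_e$.
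\item In case (C), we have $|v-a|\le R_e$, and we keep the part from $u$ to $a$ in the same way.
\end{itemize}

(ii) Suppose that $R_e>r$ and that $e$ is closed. If $a$ and $b$ are in the same cluster, then $r<\cD(a,b)<\infty$, since (A) fails. If they are not, uniqueness of the infinite cluster forces one of $\cC(a)$, $\cC(b)$ to be finite. That cluster has diameter at least $r$, since (B) and (C) fail. As $R_e$ is independent of $\omega_e$, Theorems \ref{thm:AP} and \ref{thm:finite} give, for $r\ge\rho$,
\[
(1-p)\,\Prb(R_e>r)\le\Prb\big(r<\cD(a,b)<\infty\big)+2\,\Prb\big(r\le\diam\cC(0)<\infty\big)\le C\exp(-cr)\,.
\]
Smaller values of $r$ are covered by enlarging $C$.

(iii) Condition (A) depends only on the edges inside $\Lambda(a,r)$. Condition (B) says that no open path from $a$ avoiding $e$ leaves $\Lambda(b,r)$, so it depends only on the edges inside $\Lambda(b,r+1)$. Likewise, (C) depends only on the edges inside $\Lambda(a,r+1)$. These balls, and those for smaller values of $r$, are all contained in $\Lambda(a,r+2)$.
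\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

There is nothing to prove for $y=0$, so we keep the notation above. Let $\Gamma$ be a shortest lattice path from $0$ to $u$, followed by $\gamma$. By \eqref{eq:lip}, its length satisfies the deterministic bound
\[
|u|+\cD(u,v)\le\tau\le Kn\,.
\]

Fix $r\ge1$. Write each edge as $\{a,a+\mathbf e_i\}$, where $\mathbf e_1,\dots,\mathbf e_d$ is the canonical basis, and call $a$ its base. Sort the edges into $d(2r+5)^d$ classes according to $i$ and to the residue of $a$ modulo $(2r+5)\Z^d$. Distinct edges of one class have distinct bases $a$, and the corresponding balls $\Lambda(a,r+2)$ are disjoint.

Given a class, mark the base of each of its edges $e$ that satisfies $R_e=r$, and mark no other site. By Lemma \ref{lem:cost}(ii) and (iii), the sites are marked independently, each with probability at most $C\exp(-cr)$. The edges $e\in\gamma$ of this class with $R_e=r$ give distinct marked sites on $\Gamma$. Lemma \ref{lem:animal} bounds the number of marked sites on all paths from $0$ of length at most $L=Kn$ at once, so it applies although $\Gamma$ depends on the marks. Summing over the classes, we get
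\[
\E\big[\#\{e\in\gamma:R_e=r\}\big]\le Cn\,r^d\exp(-cr/d)\,.
\]
With \eqref{eq:cost}, this gives
\[
\sum_e\E\big[(\Delta_e\tau)^2\big]\le C\,\E\Big[\sum_{e\in\gamma}R_e^2\Big]\le Cn\sum_{r\ge1}r^{d+2}\exp(-cr/d)\le Cn\,,
\]
which proves Theorem \ref{thm:key}.\qed

\begin{thebibliography}{99}

\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.}, 24:1036--1048, 1996.

\bibitem{BR} M.~Bena\"im and R.~Rossignol. Exponential concentration for first passage percolation through modified Poincar\'e inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:544--573, 2008.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm. First passage percolation has sublinear distance variance. \emph{Ann. Probab.}, 31:1970--1978, 2003.

\bibitem{CNN} V.~H. Can, S.~Nakajima and V.~Q. Nguyen. Lipschitz-continuity of time constant in generalized first-passage percolation. arXiv:2312.03550.

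\bibitem{CN} V.~H. Can and V.~Q. Nguyen. Subdiffusive concentration for the chemical distance in Bernoulli percolation. arXiv:2406.14834.

\bibitem{CD} R.~Cerf and B.~Dembin. The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$. arXiv:2101.11858.

\bibitem{CT} R.~Cerf and M.~Th\'eret. Weak shape theorem for first passage percolation with infinite passage times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1351--1381, 2016.

\bibitem{CCGKS} J.~T. Chayes, L.~Chayes, G.~R. Grimmett, H.~Kesten and R.~H. Schonmann. The correlation length for the high-density phase of Bernoulli percolation. \emph{Ann. Probab.}, 17:1277--1302, 1989.

\bibitem{CGGK} J.~T. Cox, A.~Gandolfi, P.~S. Griffin and H.~Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.}, 3:1151--1169, 1993.

\bibitem{DHS} M.~Damron, J.~Hanson and P.~Sosoe. Sublinear variance in first-passage percolation for general distributions. \emph{Probab. Theory Related Fields}, 163:223--258, 2015.

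\bibitem{Dem} B.~Dembin. The variance of the graph distance in the infinite cluster of percolation is sublinear. arXiv preprint, March 2022.

\bibitem{DS} R.~Durrett and R.~H. Schonmann. Large deviations for the contact process and two dimensional percolation. \emph{Probab. Theory Related Fields}, 77:583--603, 1988.

\bibitem{GM} O.~Garet and R.~Marchand. Moderate deviations for the chemical distance in Bernoulli percolation. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 7:171--191, 2010.

\bibitem{Gri} G.~Grimmett. \emph{Percolation}. Springer, second edition, 1999.

\bibitem{GrM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A}, 430:439--457, 1990.

\bibitem{Kes} H.~Kesten. On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.}, 3:296--338, 1993.

\bibitem{Ngu} V.~Q. Nguyen. Superconcentration and chaos in Bernoulli percolation. arXiv:2602.01036.

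\bibitem{Tal} M.~Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22:1576--1587, 1994.

\end{thebibliography}
\end{document}
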